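\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bmo}{{\rm bmo}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title[BMO-spaces of non-modular semi-groups]{BMO-spaces and interpolation for non-modular Markov semi-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that semi-group BMO-spaces are end-points of the non-commutative $L_p$-scale for every state preserving Markov semi-group on a $\sigma$-finite von Neumann algebra. The semi-group need not be symmetric, have a dilation or commute with the modular group. The theorem covers three of the four BMO-spaces studied by Junge-Mei and Caspers. For the fourth we show that interpolation fails without modularity, already for a KMS-symmetric semi-group.
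\end{abstract}

\maketitle

\section{Introduction}

A function on $\mathbb{R}^n$ lies in BMO if its mean oscillation over cubes is uniformly bounded. Fefferman and Stein \cite{FS} showed that this space can take the place of $L_\infty$ in complex interpolation. An operator that is bounded on $L_2$ and maps $L_\infty$ into BMO is therefore bounded on $L_p$ for $2<p<\infty$. When there are no cubes one averages with a semi-group $\cS=(\Phi_t)_{t\geq 0}$ instead, see \cite{SV}, \cite{Var}, \cite{DY}. This can be done in two ways:
\begin{equation}\label{Eqn=Def}
\begin{split}
\Vert x\Vert_{\bmo^c_\cS}&=\sup_{t>0}\Vert \Phi_t(|x|^2)-|\Phi_t(x)|^2\Vert^{\frac12},\\
\Vert x\Vert_{\BMO^c_\cS}&=\sup_{t>0}\Vert \Phi_t(|x-\Phi_t(x)|^2)\Vert^{\frac12}.
\end{split}
\end{equation}
Both expressions make sense for a Markov semi-group on a von Neumann algebra $\cM$ with a normal faithful state $\varphi$. One then takes the maximum of the values at $x$ and $x^\ast$ and drops the superscript $c$. Doing the same with the subordinated Poisson semi-group $\cP$ gives four spaces in all.

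\vspace{0.3cm}

The non-commutative interpolation theory starts with Musat's theorem for martingales \cite{Mus}. Junge and Mei \cite{JM} transferred it to all four spaces for symmetric semi-groups that preserve a trace and have a suitable Markov dilation. Caspers \cite{Cas} passed from traces to states by Haagerup's reduction method, and Caspers and Vos \cite{CV} developed this theory further. In addition to symmetry and a dilation, these two papers require $\cS$ to be \emph{modular}, that is, to commute with the modular group of $\varphi$.

Modularity is automatic for a trace, but for a state it is a real restriction. It fails in general for the KMS-symmetric semi-groups of non-commutative potential theory \cite{Cip}, \cite{GL}, \cite{VW}, for quantum Gibbs samplers \cite{CKG}, and for second quantized semi-groups on free Araki-Woods factors. Without it the existing proofs cannot start. The extension of the semi-group to the crossed product is no longer available, and there is no dilation that intertwines the modular groups.

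In this paper we decide for each of the four spaces whether modularity is needed. For three of them it is not, and neither are the other hypotheses. The superscript $\circ$ below indicates that the fixed points of $\cS$ have been removed.

\begin{thm}\label{Thm=A}
Let $\cS$ be any Markov semi-group on $(\cM,\varphi)$ and let $X$ be one of $\BMO_\cS$, $\bmo_\cP$, $\BMO_\cP$. Then for $1\leq p<\infty$ and $1<q<\infty$,
\[
[X^\circ,L_p^\circ(\cM)]_{1/q}=L_{pq}^\circ(\cM).
\]
The norms are equivalent with constants that depend only on $p$ and $q$.
\end{thm}

The remaining space $\bmo_\cS$ is the subject of the main theorem of \cite{Cas}. For this space modularity cannot be dropped.

\begin{thm}\label{Thm=B}
There is a KMS-symmetric Markov semi-group $\cS$ for which the inequality
\begin{equation}\label{Eqn=False}
\Vert x\Vert_{pq}\leq C\,\Vert x\Vert_{\bmo_\cS}^{1-\frac1q}\,\Vert x\Vert_p^{\frac1q},\qquad x\in\cM^\circ,
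\end{equation}
fails for all $1\leq p<\infty$, $1<q<\infty$ and $C>0$. Moreover, the $\bmo_\cS$-norm dominates no $L_r$-norm with $r>2$ on $\cM^\circ$.
\end{thm}

The interpolation identity for $\bmo_\cS$ would imply \eqref{Eqn=False}, so it fails for all exponents. In one respect Theorem \ref{Thm=A} gives less than \cite{JM} and \cite{Cas}: we do not obtain constants that grow linearly in $pq$.

We describe the proof of Theorem \ref{Thm=A}. Fefferman's duality argument for martingales (see \cite{Gar}, and \cite{JX} for operators) can be written as a telescoping sum of terms $\mathbb{E}[S_n(1+R_n)^{1/2}]$. Here $S_n$ is a square function of the test element and $R_n$ is the conditional energy of the BMO-element. For an analytic family in the interpolation space, $R_n$ is bounded on only one side of the strip, and there it appears twisted by the modular group. We keep this twist and factor $1+R_n$ through an outer function. Its value $w_n$ at the interpolation point is a bounded operator. The semi-group is exactly contractive for the norms $B\mapsto\Vert Bw_n^\ast\Vert_{p'}$, and operator monotonicity removes $w_n$ from the increments of these norms.

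Section \ref{Sect=Square} supplies the square function estimates that we need. The argument just described is carried out in Section \ref{Sect=Carleson}. In Section \ref{Sect=Int} we prove Theorem \ref{Thm=A}, deduce a John-Nirenberg inequality and give examples on free Araki-Woods factors. Section \ref{Sect=Counter} proves Theorem \ref{Thm=B} and is independent of Sections \ref{Sect=Square}--\ref{Sect=Int}.

\section{Preliminaries and notation}

Throughout, $\cM$ is a von Neumann algebra with normal faithful state $\varphi$ and modular group $(\sigma_s)_{s\in\mathbb{R}}$. The conjugate exponent of $p$ is $p'$. Constants implied by $\lesssim$ and $\approx$ depend only on the exponents involved.

\subsection{Complex interpolation}\label{Sect=Complex}
Let $S=\{z\mid 0\leq\re z\leq1\}$. A function from $S$ to a vector space $V$ is \emph{elementary} if it is a finite sum of terms $\phi(z)v$, where $v\in V$ and $\phi$ is continuous on $S$, analytic inside and vanishes at infinity. Let $(X_0,X_1)$ be a compatible couple. Elementary functions with values in a dense subspace of $X_0\cap X_1$ are dense in the space of functions that defines $[X_0,X_1]_\theta$ \cite[Lemma 4.2.3]{BL}. The interpolation norm of $v\in X_0\cap X_1$ can be computed with elementary functions that take the value $v$ at $\theta$ \cite{Sta}. We write the harmonic measure of $S$ at $\theta$ as $(1-\theta)\omega_0+\theta\omega_1$, with $\omega_j$ a probability measure on $j+i\mathbb{R}$.

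We use the reiteration theorem \cite[Theorem 4.6.1]{BL} and Wolff's theorem \cite{Wol}. The latter says the following. If $X_2=[X_1,X_3]_\alpha$, $X_3=[X_2,X_4]_\beta$ and $X_1\cap X_4$ is dense in $X_2$ and $X_3$, then $X_2$ and $X_3$ are complex interpolation spaces of $(X_1,X_4)$, at the parameters predicted by reiteration.

\subsection{$L_p$-spaces}\label{Sect=Lp}
We write $L_p=L_p(\cM)$ for Haagerup's spaces \cite{Terp}, $\tr$ for the trace on $L_1$ and $D\in L_1$ for the density of $\varphi$. So $\sigma_s(x)=D^{is}xD^{-is}$. For $x\in\cM$ put
\[
\iota_p(x)=D^{\frac1{2p}}xD^{\frac1{2p}},\qquad \Vert x\Vert_p=\Vert\iota_p(x)\Vert_p.
\]
By Kosaki's theorem \cite{Kos} the identifications $\iota_p(x)\leftrightarrow\iota_r(x)$ make the $L_p$ into an isometric complex interpolation scale with $L_\infty=\cM$. The same is true for the embeddings $x\mapsto xD^{1/p}$. For $1<p<\infty$ the space $L_p$ has the UMD property \cite{PX}.

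A \emph{column} is a finite family $B=(B_j)$ in $L_p$ or in $\cM$, viewed as the first column of a matrix. So $|B|^2=\sum_jB_j^\ast B_j$ and $\Vert B\Vert_p=\Vert\,|B|\,\Vert_p$. We write $(B,b)$ for the concatenation of two columns. The order of the entries plays no role. Linear maps and right multiplications act entrywise. With $\langle y,B\rangle=\sum_j\tr(B_j^\ast y_j)$ we have
\begin{equation}\label{Eqn=Legendre}
\tfrac1{p'}\Vert B\Vert_{p'}^{p'}=\sup_y\left(\re\langle y,B\rangle-\tfrac1p\Vert y\Vert_p^p\right).
\end{equation}
For $2\leq p<\infty$ and independent random signs $\epsilon_j$, the Khintchine inequality \cite[Section 6]{HJX} gives
\begin{equation}\label{Eqn=Khintchine}
\mathbb{E}\Big\Vert\sum_j\epsilon_jy_j\Big\Vert_p\lesssim\max\left(\Vert(y_j)_j\Vert_p,\Vert(y_j^\ast)_j\Vert_p\right).
\end{equation}

\subsection{Semi-groups}\label{Sect=Semi}
A \emph{Markov map} is a normal unital completely positive map $T$ on $\cM$ with $\varphi\circ T=\varphi$. It induces a contraction $\iota_p(x)\mapsto\iota_p(T(x))$ on each $L_p$, whether or not it is modular \cite[Theorem 5.1]{HJX}. We denote this contraction again by $T$ and its adjoint on $L_{p'}$ by $T^\ast$. The map is \emph{KMS-symmetric} if it is self-adjoint on $L_2$.

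A \emph{Markov semi-group} $\cS=(\Phi_t)_{t\geq0}$ is a point-$\sigma$-weakly continuous semi-group of Markov maps. On $L_p$, $p<\infty$, it is strongly continuous and we write $\Phi_t=e^{-tA}$. Its Poisson semi-group $\cP=(\Psi_t)_{t\geq0}$ is
\[
\Psi_t=e^{-tA^{1/2}}=\int_0^\infty\Phi_s\,\gamma_t(s)\,ds,\qquad \gamma_t(s)=\frac{t}{2\sqrt\pi}s^{-\frac32}e^{-\frac{t^2}{4s}}.
\]
The formula for $\gamma_t$ shows that the maps $d_t=t\partial_t\Psi_t$ are uniformly bounded on $\cM$ and on $L_p$, and that
\begin{equation}\label{Eqn=Harnack}
\Psi_t(x)\leq\frac ts\,\Psi_s(x),\qquad x\geq0,\quad 0<s\leq t.
\end{equation}

By the mean ergodic theorem $\Psi_t$ converges as $t\to\infty$ to a Markov projection $E$ onto the fixed points of $\cS$. The convergence is strong on $L_p$ for $p<\infty$ and on the GNS-space of $\varphi$. Let $\cM^\circ$ and $L_p^\circ$ be the kernels of $E$. These spaces are complemented by $1-E$, so they again form an interpolation scale. For KMS-symmetric $\cS$ they consist of the elements with $\Phi_t(x)\to0$, as in \cite{Cas}.

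A \emph{dyadic progression} is a finite sequence $t_l=2^lt_0$, $0\leq l\leq L$, with $t_0>0$.

\section{Square functions for Markov semi-groups}\label{Sect=Square}

Square function estimates on non-commutative $L_p$-spaces are usually derived from a dilation \cite{JLMX}. We use convexity instead, in the tradition of \cite{Ste}; see also \cite{HN}, \cite{Xu}. Even exponents suffice for our purpose, and for these the argument is algebraic. In this section $p=2m\geq4$ is an even integer. For self-adjoint $a,h\in L_p$ put
\[
\begin{gathered}
G(a)=\tr(a^p)=\Vert a\Vert_p^p,\qquad \beta(a;h)=G(a+h)-G(a)-G'(a)h,\\
Q(a;h)=\Vert a^{m-1}h\Vert_2^2+\Vert h\Vert_p^p.
\end{gathered}
\]

\begin{lem}\label{Lem=Bregman}
We have $\beta(a;h)\approx Q(a;h)$.
\end{lem}
\begin{proof}
Put $n=m-1$, $v_j=a^jha^{n-j}\in L_2$ for $0\leq j\leq n$, and $c_i=\tr(a^iha^{2n-i}h)$. Then $\langle v_j,v_k\rangle=c_{j+k}$, so that
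\[
\frac1pG''(a)[h,h]=\sum_{i=0}^{2n}c_i=\frac12\Big(\Vert v_0\Vert_2^2+\Vert v_n\Vert_2^2+\sum_{j=0}^{n-1}\Vert v_j+v_{j+1}\Vert_2^2\Big).
\]
The sequence $\Vert v_j\Vert_2$ is log-convex, since $\Vert v_j\Vert_2^2=\langle v_{j-1},v_{j+1}\rangle$. Its first and last terms equal $\Vert a^nh\Vert_2$. Hence $G''(a)[h,h]\approx\Vert a^nh\Vert_2^2$, and Taylor's formula gives
\[
\beta(a;h)\approx\int_0^1(1-t)\Vert(a+th)^nh\Vert_2^2\,dt.
\]
This integral is equivalent to the sum of the squared $L_2$-norms of the coefficients of the polynomial $t\mapsto(a+th)^nh$. The extreme coefficients are $a^nh$ and $h^m$, so $\beta\gtrsim Q$.

Every coefficient is a sum of products of factors $a^{\ell}h$ in which the numbers $\ell+1$ add up to $m$. The sequence $N_\ell=\Vert a^\ell h\Vert_{p/(\ell+1)}$ is log-convex, because $N_\ell^2=\Vert ha^{2\ell}h\Vert_{p/(2\ell+2)}\leq N_{\ell-1}N_{\ell+1}$. So $N_\ell\leq Q(a;h)^{(\ell+1)/p}$ for $0\leq\ell\leq n$. By H\"older's inequality each product has $L_2$-norm at most $Q(a;h)^{1/2}$.
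\end{proof}

Let $\Sigma=\{\lambda\neq0\mid|\arg\lambda|<3\pi/4\}$. Let $H_0^\infty(\Sigma)$ be the algebra of bounded analytic functions on $\Sigma$ with polynomial decay at $0$ and at $\infty$. For such $f$ the bounded operator $f(A)$ on $L_p$ is the Cauchy integral over the boundary $\Gamma$ of the sector $|\arg\lambda|<2\pi/3$.

\begin{prop}\label{Prop=Calculus}
For $f\in H_0^\infty(\Sigma)$ and $x\in L_p$ we have $\Vert f(A)x\Vert_p\lesssim\Vert f\Vert_\infty\Vert x\Vert_p$.
\end{prop}
\begin{proof}
We may assume that $x$ is self-adjoint, that $f$ is real on $(0,\infty)$ and that $\Vert f\Vert_\infty\leq1$. Then $y=f(A)x$ is self-adjoint and lies in $L_p^\circ$. For $u\in L_p$ write $u_t=\Psi_t(u)$.

\vspace{0.2cm}

\noindent{\it Step 1: A lower bound for $G$.} We claim that for self-adjoint $u$, and $g\in H_0^\infty(\Sigma)$ real on $(0,\infty)$ with $\Vert g\Vert_\infty\leq2$,
\begin{equation}\label{Eqn=Lower}
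\int_0^\infty Q\big(u_t;g(A)(u_t-u_{3t})\big)\frac{dt}t\lesssim G(u).
\end{equation}
On the domain of $A$ we have $A^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty(1-\Phi_s)s^{-3/2}ds$. Since $\Phi_s$ is contractive, every self-adjoint $a$ satisfies
\[
G'(a)(a-\Phi_sa)=G(a)-G(\Phi_sa)+\beta(a;\Phi_sa-a)\geq\beta(a;\Phi_sa-a).
\]
So by Lemma \ref{Lem=Bregman},
\begin{equation}\label{Eqn=Dissipation}
\int_0^\infty Q(u_t;u_t-\Phi_su_t)\,s^{-\frac32}ds\lesssim-\frac d{dt}G(u_t).
\end{equation}

Put $\phi_t(\lambda)=(1-e^{-2t\sqrt\lambda})g(\lambda)$. Then $\phi_t(A)u_t=g(A)(u_t-u_{3t})$ and $|\phi_t(\lambda)|\leq4\min(1,t|\lambda|^{1/2})$. Insert $(\lambda-A)^{-1}=-\int_0^\infty e^{\lambda s}\Phi_s\,ds$ in the Cauchy integral and use that $\int_\Gamma\phi_t(\lambda)\lambda^{-1}d\lambda=0$. This gives
\[
\phi_t(A)=\int_0^\infty k_t(s)(1-\Phi_s)\,ds,\qquad k_t(s)=\frac1{2\pi i}\int_\Gamma\phi_t(\lambda)e^{\lambda s}d\lambda,
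\]
with $|k_t(s)|\lesssim\min(s^{-1},ts^{-3/2})$. For $r\in\{2,p\}$ it follows that
\[
\sup_{t>0}\int_0^\infty|k_t(s)|^{r'}(ts^{-\frac32})^{1-r'}ds\lesssim1.
\]
Now $Q(u_t;\,\cdot\,)$ is the square of a semi-norm plus the $p$-th power of a norm. H\"older's inequality, applied to each of the two terms, yields
\[
Q(u_t;\phi_t(A)u_t)\lesssim t\int_0^\infty Q(u_t;u_t-\Phi_su_t)\,s^{-\frac32}ds.
\]
Together with \eqref{Eqn=Dissipation} this proves \eqref{Eqn=Lower}.

\vspace{0.2cm}

\noindent{\it Step 2: An upper bound for $G$.} Put $h_t=y_t-y_{3t}$. We claim that
\begin{equation}\label{Eqn=Upper}
G(y)\lesssim\int_0^\infty Q(y_t;h_t)\frac{dt}t.
\end{equation}
The contraction $\Psi_t$ maps $2y_{3t}-y_t$ to $2y_{4t}-y_{2t}$. By convexity of $G$,
\[
2G(y_{4t})-G(y_{2t})\leq G(2y_{4t}-y_{2t})\leq G(2y_{3t}-y_t).
\]
Add $G(y_t)-2G(y_{3t})$ to both ends. We find
\[
\begin{split}
G(y_t)-G(y_{2t})-2\big(G(y_{3t})-G(y_{4t})\big)&\leq G(y_t-2h_t)-2G(y_t-h_t)+G(y_t)\\
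&=\beta(y_t;-2h_t)-2\beta(y_t;-h_t)\lesssim Q(y_t;h_t).
\end{split}
\]
The function $G(y_t)$ decreases from $G(y)$ to $0$. By Frullani's formula the integral of the left hand side against $dt/t$ is $(\log2-2\log\frac43)G(y)=\log(\frac98)G(y)$. This proves \eqref{Eqn=Upper}.

\vspace{0.2cm}

\noindent{\it Step 3: Conclusion.} Taking $u=x$ and $g=f$ in \eqref{Eqn=Lower} gives $\int_0^\infty\Vert h_t\Vert_p^p\,dt/t\lesssim G(x)$. Next let $K\geq2$ and $1\leq j\leq m$, and take $u=y+jKx$ and $g=Kf/(f+jK)$. Then $g(A)u=Ky$, so that
\[
K^2\int_0^\infty\Vert(y_t+jKx_t)^{m-1}h_t\Vert_2^2\frac{dt}t\lesssim G(y)+K^pG(x).
\]
The map $\lambda\mapsto(y_t+\lambda Kx_t)^{m-1}h_t$ is a polynomial of degree less than $m$. Its value at $0$ is therefore a fixed linear combination of its values at $1,\ldots,m$. Hence \eqref{Eqn=Upper} gives
\[
G(y)\lesssim K^{-2}G(y)+K^{p-2}G(x).
\]
It remains to choose $K$ large, depending only on $p$.
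\end{proof}

\begin{cor}\label{Cor=Square}
The following estimates hold.
\begin{enumerate}
\item For $x\in L_p^\circ$, with the supremum taken over all dyadic progressions,
\[
\Vert x\Vert_p\lesssim\sup\max\left(\Vert(\Psi_{3t_l}d_{t_l}x)_l\Vert_p,\Vert(\Psi_{3t_l}d_{t_l}x^\ast)_l\Vert_p\right).
\]
\item For a column $(a_j)_j$ over $L_{p'}$ and any $s_j>0$ we have $\Vert(\Psi_{s_j}^\ast a_j)_j\Vert_{p'}\lesssim\Vert(a_j)_j\Vert_{p'}$.
\item For $x\in L_2$ and a dyadic progression we have $\sum_l\Vert d_{t_l}x\Vert_2^2\lesssim\Vert x\Vert_2^2$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Put $\psi_t=\Psi_{3t}d_t=-tA^{1/2}e^{-4tA^{1/2}}$. By Proposition \ref{Prop=Calculus} the operators $U_\epsilon=\sum_l\epsilon_l\psi_{t_l}$ are bounded on $L_p$, uniformly in the signs and the progression. So
\[
\Big\Vert\sum_l\psi_{t_l}^2x\Big\Vert_p=\Vert\mathbb{E}\,U_\epsilon^2x\Vert_p\lesssim\mathbb{E}\Vert U_\epsilon x\Vert_p.
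\]
Integration by parts shows that $x=64\int_0^\infty\psi_t^2x\,dt/t$. So $x$ is a fixed multiple of a limit of averages of the sums on the left. Now apply \eqref{Eqn=Khintchine}.

(2) Apply Proposition \ref{Prop=Calculus} to ${\rm id}\otimes\Phi_t$ on $L_p^\circ(M_n(\cM))$. On a UMD space a bounded $H^\infty(\Sigma)$-calculus implies that the operators $\lambda(\lambda-A)^{-1}$, $|\arg\lambda|\geq7\pi/8$, form an $R$-bounded set \cite[Theorem 5.3]{KW}. The $R$-bound depends only on the UMD constant and the bound of the calculus. The Cauchy integral of $e^{-t\sqrt\lambda}-(1+t^2\lambda)^{-1}$ over the rays $|\arg\lambda|=7\pi/8$ shows that all $\Psi_t$ lie in a fixed multiple of the closed absolutely convex hull of this set. On the range of $E$ each $\Psi_t$ is the identity. So the maps ${\rm id}\otimes\Psi_t$ are $R$-bounded on $L_p(M_n(\cM))$, uniformly in $n$. The norm of $\sum_j\epsilon_je_{j1}\otimes y_j$ does not depend on the signs, and hence $\Vert(\Psi_{s_j}y_j)_j\Vert_p\lesssim\Vert(y_j)_j\Vert_p$. The claim follows by duality.

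(3) By von Neumann's inequality the operators $\sum_l\epsilon_ld_{t_l}$ are uniformly bounded on $L_2$. Average over the signs.
\end{proof}

\section{Interpolation of Carleson sequences}\label{Sect=Carleson}

In this section $\cM$ has separable predual, $2<p<\infty$ and $\theta=2/p$.

\subsection{Outer functions}
Outer functions are a classical tool for interpolating weighted spaces \cite{CCRSW}; see \cite{RX} for non-commuting densities. We apply them to weights that depend on the function being interpolated. Call a norm continuous function $\rho:\mathbb{R}\to\cM$ \emph{admissible} if it is bounded and $\rho(s)\geq1$ for all $s$.

\begin{lem}\label{Lem=Outer}
For admissible $\rho$ there is a bounded analytic function $W_\rho$ from the interior of $S$ to $\cM$, with bounded analytic inverse, such that for almost all $s$,
\[
|W_\rho(is)|^2=\sigma_{-s/4}(\rho(s)),\qquad W_\rho(1+is)\textrm{ is unitary}.
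\]
The operator $w_\rho=W_\rho(\theta)$ satisfies $\Vert w_\rho\Vert^2\leq\sup_s\Vert\rho(s)\Vert$.
\end{lem}
\begin{proof}
Represent $\cM$ on a separable Hilbert space and map the strip conformally onto the disc. By Devinatz's theorem \cite{Dev}, a measurable positive operator function on the circle that is bounded above and below equals $W^\ast W$ for an outer function $W$. This function is bounded, has a bounded analytic inverse, and is unique if $W(\theta)\geq0$. Apply this to the function that is $\sigma_{-s/4}(\rho(s))$ at $is$ and $1$ at $1+is$. By uniqueness $W$ commutes with the unitaries of $\cM'$, so it takes values in $\cM$. The norm estimate is the maximum principle.
\end{proof}

The next lemma is the familiar interpolation between the GNS- and KMS-implementations of a Markov map, compare \cite{Wir}. For $x\in\cM$ and $z\in S$ put
\[
j_z(x)=D^{\frac12-\frac z4}xD^{\frac z4}\in L_2.
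\]
This is a bounded continuous function of $z$ that is analytic inside $S$. Moreover,
\[
j_{is}(x)=D^{\frac12}\sigma_{-s/4}(x),\qquad j_\theta(x)=D^{\frac12-\frac1p}\iota_p(x),\qquad\Vert j_{1+is}(x)\Vert_2=\Vert x\Vert_2.
\]

\begin{lem}\label{Lem=K}
Let $T$ be a Markov map. There are contractions $K_z$ on $L_2$, strongly continuous in $z\in S$ and analytic inside, with $K_zj_z(x)=j_z(T(x))$ for $x\in\cM$. In particular, for $a\in\cM$ and $y\in L_p$,
\[
K_{is}(D^{\frac12}a)=D^{\frac12}\,\sigma_{-s/4}T\sigma_{s/4}(a),\qquad K_\theta(D^{\frac12-\frac1p}y)=D^{\frac12-\frac1p}\,T(y).
\]
\end{lem}
\begin{proof}
For $a$ entire analytic for $\sigma$ we have $D^{1/2}a=j_z(\sigma_{-iz/4}(a))$. Define $K_z(D^{1/2}a)=j_z(T(\sigma_{-iz/4}(a)))$. This function of $z$ is bounded, continuous and analytic inside $S$. Its norm is at most $\Vert D^{1/2}a\Vert_2$ on $\re z=0$ by the Kadison-Schwarz inequality, and on $\re z=1$ because $T$ is contractive on $L_2$. The three lines theorem and density give the lemma.
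\end{proof}

\begin{lem}\label{Lem=Key}
Let $T$ be a Markov map, let $\rho$ and $\widetilde\rho$ be admissible, and let $f$ be an elementary function whose values are columns over $\cM$. Suppose that
\begin{equation}\label{Eqn=Budget}
T(\widetilde\rho(s))+|f(is)|^2\leq\rho(s),\qquad s\in\mathbb{R}.
\end{equation}
Put $e(f)=\int\Vert f\Vert_2^2\,d\omega_1$. Then for all columns $B$ and $b$ over $L_{p'}$, with $b$ of the same length as $f$,
\[
p'\,\re\langle\iota_p(f(\theta)),b\rangle\leq\Vert(B,b)w_\rho^\ast\Vert_{p'}^{p'}-\Vert T^\ast(B)w_{\widetilde\rho}^\ast\Vert_{p'}^{p'}+\frac{p'}p\,e(f).
\]
\end{lem}
\begin{proof}
Let $y=u|y|$ be a column over $L_p$ of the same length as $B$. Put
\[
y(z)=D^{\frac{1-z}2}u|y|^{\frac{pz}2},\qquad U(z)=\Big(K_z\big(y(z)W_{\widetilde\rho}(z)\big),\ j_z(f(z))\Big)W_\rho(z)^{-1}.
\]
These are bounded analytic functions whose values are columns over $L_2$. By Lemma \ref{Lem=K},
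\[
U(\theta)=D^{\frac12-\frac1p}\big(T(yw_{\widetilde\rho}),\iota_p(f(\theta))\big)w_\rho^{-1}.
\]

We estimate the boundary values of $U$. On the right boundary the outer functions are unitary, so that
\[
\Vert U(1+is)\Vert_2^2\leq\Vert y\Vert_p^p+\Vert f(1+is)\Vert_2^2.
\]
On the left boundary $y(is)=D^{1/2}a$, where $a$ is a column over $\cM$ with $\Vert a\Vert\leq1$. So $U(is)=D^{1/2}vW_\rho(is)^{-1}$ with
\[
v=\sigma_{-s/4}\Big(T\sigma_{s/4}\big(aW_{\widetilde\rho}(is)\big),\ f(is)\Big).
\]
Now $|\sigma_{s/4}(aW_{\widetilde\rho}(is))|^2\leq\widetilde\rho(s)$. The Kadison-Schwarz inequality and \eqref{Eqn=Budget} give $|v|^2\leq\sigma_{-s/4}(\rho(s))=|W_\rho(is)|^2$. Hence $U(is)$ is $D^{1/2}$ times a contractive column over $\cM$.

Let $\xi$ be a row over $L_2$, and let $M>\Vert\xi D^{1/2-1/p}\Vert_{p'}^{p'}$. By Kosaki's theorem $[L_1,L_2]_\theta=L_{p'}$, where $\xi\in L_2$ is identified with $\xi D^{1/2}\in L_1$. So $\xi$ is the value at $\theta$ of an elementary row function whose boundary norms are at most $M^{1/p'}$. Multiplying by $M^{(\theta-z)/2}$, we get an elementary function with
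\[
\xi(\theta)=\xi,\qquad\Vert\xi(is)D^{\frac12}\Vert_1\leq M,\qquad\Vert\xi(1+is)\Vert_2^2\leq M.
\]
The Poisson formula for the bounded analytic function $\tr(\xi(z)U(z))$ gives
\[
\begin{split}
\re\tr(\xi U(\theta))&\leq(1-\theta)M+\frac\theta2\Big(M+\int\Vert U\Vert_2^2\,d\omega_1\Big)\\
&\leq\frac M{p'}+\frac1p\big(\Vert y\Vert_p^p+e(f)\big).
\end{split}
\]
The rows $\xi D^{1/2-1/p}$ are dense in the rows over $L_{p'}$. Letting them converge to $w_\rho(B,b)^\ast$ we obtain
\[
\re\langle y,T^\ast(B)w_{\widetilde\rho}^\ast\rangle+\re\langle\iota_p(f(\theta)),b\rangle\leq\frac1{p'}\Vert(B,b)w_\rho^\ast\Vert_{p'}^{p'}+\frac1p\big(\Vert y\Vert_p^p+e(f)\big).
\]
Take the supremum over $y$ and use \eqref{Eqn=Legendre}.
\end{proof}

\subsection{Removing the weights}
The following inequality does not involve the semi-group, so the reduction method applies to it.

\begin{lem}\label{Lem=Monotone}
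Let $B$ and $b$ be columns over $L_{p'}$, let $Y$ be a sub-column of $B$, and let $w\in\cM$. Then
\[
\Vert(B,b)w^\ast\Vert_{p'}^{p'}-\Vert Bw^\ast\Vert_{p'}^{p'}\leq\Vert w\Vert^{p'}\left(\Vert(Y,b)\Vert_{p'}^{p'}-\Vert Y\Vert_{p'}^{p'}\right).
\]
\end{lem}
\begin{proof}
By Haagerup's reduction theorem \cite{HJX}, $\cM$ embeds with expectation in an algebra $\cR$ that has finite von Neumann subalgebras $\cR_n$ with state preserving conditional expectations $\cE_n$. These converge to the identity pointwise, in the strong-$\ast$ topology of $\cR$ and in the norm of $L_{p'}(\cR)$. Apply $\cE_n$ to $w$ and to all entries and let $n\to\infty$. This reduces the lemma to a finite algebra with trace $\tau$ and its tracial $L_{p'}$-space. By a further approximation we may assume that all entries are bounded and that $w$ and $|Y|$ are invertible. For the latter we add a small multiple of $1$ as an entry of both $Y$ and $B$.

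Put $\alpha=p'/2<1$, $Z_t=|B|^2+t|b|^2$ and $V_t=|Y|^2+t|b|^2\leq Z_t$. For $\lambda>0$,
\[
w^\ast(\lambda+wZ_tw^\ast)^{-1}w=(\lambda|w|^{-2}+Z_t)^{-1}\leq(\lambda\Vert w\Vert^{-2}+V_t)^{-1}.
\]
Integration against $\lambda^{\alpha-1}d\lambda$ gives $w^\ast(wZ_tw^\ast)^{\alpha-1}w\leq\Vert w\Vert^{2\alpha}V_t^{\alpha-1}$. Therefore
\[
\frac d{dt}\tau\big((wZ_tw^\ast)^\alpha\big)=\alpha\,\tau\big(|b|^2w^\ast(wZ_tw^\ast)^{\alpha-1}w\big)\leq\Vert w\Vert^{2\alpha}\frac d{dt}\tau(V_t^\alpha).
\]
Integrate over $0\leq t\leq1$.
\end{proof}

\subsection{Carleson sequences}
We now combine Lemmas \ref{Lem=Key} and \ref{Lem=Monotone}. The test columns in the proof are chosen so that applying the semi-group only shifts their entries. This is a discrete form of a device of Mei \cite{Mei}.

\begin{prop}\label{Prop=Carleson}
Let $p\geq4$ be even and let $(t_l)_{0\leq l\leq L}$ be a dyadic progression. Let $g_0,\ldots,g_L$ be elementary $\cM$-valued functions such that for all $s\in\mathbb{R}$ and $0\leq k\leq L$,
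\[
\Big\Vert\Psi_{t_k}\Big(\sum_{l\leq k}|g_l(is)|^2\Big)\Big\Vert\leq1,\qquad\sum_l\Vert g_l(1+is)\Vert_2^2\leq1.
\]
Then $\Vert(\Psi_{3t_l}\iota_p(g_l(\theta)))_l\Vert_p\lesssim1$.
\end{prop}
\begin{proof}
Put $T=\Psi_{t_0}$, $n_l=2^l$ and $N=2^L$, so that $\Psi_{t_l}=T^{n_l}$.

\vspace{0.2cm}

\noindent{\it Step 1: The weights.} For $1\leq n\leq N$ define the column function
\[
f_n=\left(n_l^{-\frac12}\,T^{3n_l-n}(g_l)\right)_{l\,:\,n_l\geq n}.
\]
Since $T$ is contractive on $L_2$ we have $\sum_ne(f_n)\leq1$. Put $\rho_0=1$ and $\rho_n(s)=T(\rho_{n-1}(s))+|f_n(is)|^2$. By the Kadison-Schwarz inequality, for $1\leq m\leq N$,
\[
\rho_m(s)\leq1+\sum_l\frac1{n_l}\sum_{n=1}^{\min(m,n_l)}T^{m+3n_l-2n}(|g_l(is)|^2).
\]
Let $k$ be the largest index with $n_k\leq m$. For $l\leq k$ the exponent equals $m-n_k+j$ with $n_k\leq j\leq4n_k$. By \eqref{Eqn=Harnack} these $l$ contribute at most
\[
4\,T^{m-n_k}T^{n_k}\Big(\sum_{l\leq k}|g_l(is)|^2\Big)\leq4.
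\]
For $l>k$ the exponent is at least $n_l$, and $\Vert T^{n_l}(|g_l(is)|^2)\Vert\leq1$. These $l$ contribute at most $\sum_{l>k}m/n_l\leq2$. So $1\leq\rho_m\leq7$. Put $w_m=w_{\rho_m}$. Then $\Vert w_m\Vert^{p'}\leq7$.

\vspace{0.2cm}

\noindent{\it Step 2: The test columns.} Let $(a_l)_l$ be a column over $L_{p'}$ of norm at most $1$. Put $a_{l,j}=n_l^{-1/2}(T^\ast)^ja_l$. For $n\geq1$ define the following columns, some of which may be empty:
\[
\begin{aligned}
b_n&=(a_{l,n})_{n_l\geq n},& B_n&=(a_{l,j})_{n_l\geq n,\ n\leq j\leq2n_l-n+1},\\
c_n&=(a_{l,n},a_{l,n+1})_{n_l\geq n},& Y_n&=(a_{l,j})_{n\leq j\leq n_l+1}.
\end{aligned}
\]
For $n\geq0$ put $C_n=T^\ast(B_{n+1})$. Its entries are the $a_{l,j}$ with $n_l\geq n+1$ and $n+2\leq j\leq2n_l-n+1$. So $C_N$ is empty, and for $n\geq1$:
\begin{itemize}
\item $B_n=(C_n,c_n)$, and $b_n$ is a sub-column of $c_n$;
\item $Y_{n+2}$ is a sub-column of $C_n$;
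\item $(Y_{n+2},c_n)$ is a sub-column of $Y_n$.
\end{itemize}
Furthermore,
\begin{equation}\label{Eqn=Pairing}
\sum_{n=1}^N\langle\iota_p(f_n(\theta)),b_n\rangle=\sum_l\langle\Psi_{3t_l}\iota_p(g_l(\theta)),a_l\rangle.
\end{equation}

\vspace{0.2cm}

\noindent{\it Step 3: Telescoping.} Apply Lemma \ref{Lem=Key} with $\rho_n$, $\rho_{n-1}$, $f_n$, $B_n$ and $b_n$. It gives
\[
p'\,\re\langle\iota_p(f_n(\theta)),b_n\rangle\leq\Vert(C_n,c_n,b_n)w_n^\ast\Vert_{p'}^{p'}-\Vert C_{n-1}w_{n-1}^\ast\Vert_{p'}^{p'}+\frac{p'}p\,e(f_n).
\]
Apply Lemma \ref{Lem=Monotone} with $Y=Y_{n+2}$ twice, to remove first $b_n$ and then $c_n$. We get
\[
\Vert(C_n,c_n,b_n)w_n^\ast\Vert_{p'}^{p'}\leq\Vert C_nw_n^\ast\Vert_{p'}^{p'}+14\left(\Vert Y_n\Vert_{p'}^{p'}-\Vert Y_{n+2}\Vert_{p'}^{p'}\right).
\]
Sum over $1\leq n\leq N$. Both differences telescope, and by \eqref{Eqn=Pairing},
\[
p'\,\re\sum_l\langle\Psi_{3t_l}\iota_p(g_l(\theta)),a_l\rangle\leq28\,\Vert Y_1\Vert_{p'}^{p'}+\frac{p'}p.
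\]
The column in which each $n_l^{-1/2}a_l$ is repeated $n_l+1$ times has norm at most $\sqrt2$. So $\Vert Y_1\Vert_{p'}\lesssim1$ by Corollary \ref{Cor=Square} (2). Taking the supremum over $(a_l)_l$ concludes the proof.
\end{proof}

\section{Interpolation of semi-group BMO-spaces}\label{Sect=Int}

In this section $X$ is one of $\BMO_\cS$, $\bmo_\cP$, $\BMO_\cP$, and $X^c$ is its column version as in \eqref{Eqn=Def}.

\subsection{Comparison of norms}
For symmetric semi-groups and traces, comparisons of the following kind are found in \cite{JM}. We prove what we need in general.

\begin{lem}\label{Lem=Compare}
For $x\in\cM$ we have $\Vert x\Vert_{\BMO^c_\cP}\lesssim\Vert x\Vert_{\BMO^c_\cS}$. Moreover, for every dyadic progression and every $k$,
\begin{equation}\label{Eqn=BMOCarleson}
\Big\Vert\Psi_{t_k}\Big(\sum_{l\leq k}|d_{t_l}x|^2\Big)\Big\Vert\lesssim\Vert x\Vert_{X^c}^2.
\end{equation}
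\end{lem}
\begin{proof}
Suppose that $\Vert x\Vert_{\BMO_\cS^c}\leq1$. The semi-norms $N_r(y)=\Vert\Phi_r(|y|^2)\Vert^{1/2}$ decrease in $r$, and $\Vert\Phi_ry\Vert\leq N_r(y)\leq\Vert y\Vert$. So $\Vert\Phi_sx-\Phi_{2s}x\Vert\leq1$ for all $s$. Given $r,s>0$, let $k\geq0$ be minimal with $2^{-k}s\leq r$. Then
\[
N_r(x-\Phi_sx)\leq N_r(x-\Phi_{2^{-k}s}x)+k\leq2+\log_2^+(s/r).
\]
It follows that
\[
\Vert\Psi_t(|x-\Psi_tx|^2)\Vert\leq\iint\big(2+\log_2^+(s/r)\big)^2\gamma_t(s)\gamma_t(r)\,ds\,dr.
\]
The right hand side is finite and independent of $t$. This proves the first claim, and it remains to prove \eqref{Eqn=BMOCarleson} for the two Poisson spaces.

Put $\Var_t(x)=\Psi_t(|x|^2)-|\Psi_tx|^2$. By the Kadison-Schwarz inequality $\Var_t(x)\geq\int|\Phi_sx-\Psi_tx|^2\gamma_t(s)ds$. On the other hand,
\[
d_tx=\int_0^\infty(\Phi_sx-\Psi_tx)\Big(1-\frac{t^2}{2s}\Big)\gamma_t(s)\,ds,\qquad\int_0^\infty\Big(1-\frac{t^2}{2s}\Big)^2\gamma_t(s)\,ds=2.
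\]
So by the Cauchy-Schwarz inequality,
\begin{equation}\label{Eqn=Var}
|d_tx|^2\leq2\,\Var_t(x).
\end{equation}
Since $d_t=2d_{t/2}\Psi_{t/2}$ we get
\[
\Var_t(x)=\Psi_{t/2}(\Var_{t/2}(x))+\Var_{t/2}(\Psi_{t/2}x)\geq\Psi_{t/2}(\Var_{t/2}(x))+\tfrac18|d_tx|^2.
\]
Iteration gives $\sum_{l\leq k}\Psi_{t_k-t_l}(|d_{t_l}x|^2)\leq8\,\Var_{t_k}(x)$. For $l<k$ we have $\Psi_{t_k}\leq2\Psi_{t_k-t_l}$ on positive elements by \eqref{Eqn=Harnack}. Estimating the term $l=k$ separately, we find
\begin{equation}\label{Eqn=VarCarleson}
\Big\Vert\Psi_{t_k}\Big(\sum_{l\leq k}|d_{t_l}x|^2\Big)\Big\Vert\leq24\,\Vert\Var_{t_k}(x)\Vert.
\end{equation}
This settles the case of $\bmo_\cP$.

Finally suppose that $\Vert x\Vert_{\BMO^c_\cP}\leq1$. Then $\Vert\Var_t(x-\Psi_tx)\Vert\leq1$ for all $t$. Write $\dot x_t=\partial_t\Psi_tx$. By \eqref{Eqn=Var},
\[
\Vert\dot x_t-\dot x_{2t}\Vert=t^{-1}\Vert d_t(x-\Psi_tx)\Vert\leq\sqrt2\,t^{-1}.
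\]
Summing over $t,2t,4t,\ldots$ gives $\Vert\dot x_t\Vert\leq2\sqrt2\,t^{-1}$. Hence $\Vert d_{t_l}\Psi_{t_k}x\Vert=t_l\Vert\dot x_{t_l+t_k}\Vert\leq2\sqrt2\cdot2^{l-k}$. Now split $x=(x-\Psi_{t_k}x)+\Psi_{t_k}x$. Use \eqref{Eqn=VarCarleson} for the first term and the last estimate for the second.
\end{proof}

\begin{lem}\label{Lem=Compatible}
For $x\in\cM^\circ$ we have $\Vert x\Vert_2\lesssim\Vert x\Vert_X\lesssim\Vert x\Vert$. The map $\iota_2$ extends to an injection of the completion $X^\circ$ of $(\cM^\circ,\Vert\cdot\Vert_X)$ into $L_2^\circ$.
\end{lem}
\begin{proof}
As $t\to\infty$, both $\varphi(\Var_t(x))$ and $\varphi(|x-\Psi_tx|^2)$ tend to $\varphi(x^\ast x)$. With Lemma \ref{Lem=Compare} this gives $\Vert xD^{1/2}\Vert_2\lesssim\Vert x\Vert_{X^c}$. Further $\Vert x\Vert_2^2\leq\Vert xD^{1/2}\Vert_2\Vert x^\ast D^{1/2}\Vert_2$. The upper estimate is clear.

Let $(x_n)$ be a Cauchy sequence for $\Vert\cdot\Vert_X$ with $\Vert x_n\Vert_2\to0$. Then $x_nD^{1/2}$ converges in $L_2$ to some $\xi$. We have $D^{1/2}\xi=0$, and so $\xi=0$. The operator norms in \eqref{Eqn=Def} can be computed with states that are dominated by a multiple of $\varphi$. So $\Vert\cdot\Vert_{X^c}$ is a supremum of semi-norms that are continuous for $x\mapsto\Vert xD^{1/2}\Vert_2$. Hence $\Vert x_n\Vert_{X^c}\leq\liminf_k\Vert x_n-x_k\Vert_{X^c}$, which tends to $0$. The same argument applies to the adjoints.
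\end{proof}

We regard $X^\circ$ as a subspace of the Kosaki scale through this injection.

\subsection{The interpolation theorem}

\begin{proof}[Proof of Theorem \ref{Thm=A}]
First let $p\geq4$ be even and $\theta=2/p$. Let $F$ be an elementary function with values in $\cM^\circ$ such that $\Vert F(is)\Vert_X\leq1$ and $\Vert F(1+is)\Vert_2\leq1$ for all $s$. We claim that $\Vert F(\theta)\Vert_p\lesssim1$.

The values of $F$ lie in a countably generated von Neumann subalgebra that is invariant under $\sigma$ and $\cS$. By Takesaki's theorem this subalgebra is the range of a $\varphi$-preserving conditional expectation, so passing to it changes none of the norms. We may thus assume that $\cM$ has separable predual.

Fix a dyadic progression and put $g_l(z)=d_{t_l}F(z)$. By Lemma \ref{Lem=Compare} and Corollary \ref{Cor=Square} (3), a fixed multiple of $(g_l)_l$ satisfies the hypotheses of Proposition \ref{Prop=Carleson}. Therefore
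\[
\Vert(\Psi_{3t_l}d_{t_l}\iota_p(F(\theta)))_l\Vert_p\lesssim1.
\]
Applying this to $z\mapsto F(\overline z)^\ast$ gives the same estimate for $F(\theta)^\ast$. The claim follows from Corollary \ref{Cor=Square} (1).

By density of the elementary functions we conclude that $[X^\circ,L_2^\circ]_\theta\subseteq L_p^\circ$. Conversely $L_p^\circ=[\cM^\circ,L_2^\circ]_\theta\subseteq[X^\circ,L_2^\circ]_\theta$. So equality holds for all even $p\geq4$. By reiteration it holds for all $2<p<\infty$.

In particular $L_4^\circ=[X^\circ,L_2^\circ]_{1/2}$, while $L_2^\circ=[L_4^\circ,L_1^\circ]_{1/3}$. Wolff's theorem gives $[X^\circ,L_1^\circ]_{1/2}=L_2^\circ$. Reiteration on either side of $L_2^\circ$ then gives $[X^\circ,L_1^\circ]_{1/r}=L_r^\circ$ for all $1<r<\infty$. One more reiteration shows that
\[
[X^\circ,L_p^\circ]_{1/q}=[X^\circ,L_1^\circ]_{1/pq}=L_{pq}^\circ.
\]
At each step the constants depend only on the exponents.
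\end{proof}

The constants do not depend on the semi-group, so the theorem holds uniformly for the amplifications ${\rm id}\otimes\Phi_t$ on $M_n(\cM)$. We record the John-Nirenberg inequality and the multiplier criterion that follow at once.

\begin{cor}\label{Cor=JN}
Let $\cS$ be any Markov semi-group.
\begin{enumerate}
\item For $x\in\cM^\circ$ and $p<\infty$ we have $\Vert D^{\frac1{2p}}xD^{\frac1{2p}}\Vert_p\lesssim\Vert x\Vert_X$.
\item Let $1\leq p<\infty$ and let $R:\cM\to\cM^\circ$ be linear, with $\Vert Rx\Vert_X\leq\Vert x\Vert$ and $\Vert Rx\Vert_p\leq\Vert x\Vert_p$ for all $x$. Then $\Vert Rx\Vert_r\lesssim\Vert x\Vert_r$ for $p<r<\infty$.
\end{enumerate}
\end{cor}

\subsection{Free Araki-Woods factors}
Non-modular semi-groups already occur on the simplest free Araki-Woods factors \cite{Shl}. Let $\lambda>1$ and let $\mathbb{R}$ act on $\cH_{\mathbb{R}}=\mathbb{R}^2$ by rotation over the angle $t\log\lambda$. In the standard basis $e_1,e_2$ the deformed inner product of $\cH=\mathbb{C}^2$ has Gram matrix
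\[
\begin{pmatrix}1&\pm i\kappa\\ \mp i\kappa&1\end{pmatrix},\qquad\kappa=\frac{\lambda-1}{\lambda+1}.
\]
Let $\alpha_1,\alpha_2>0$. The semi-group ${\rm diag}(e^{-t\alpha_1},e^{-t\alpha_2})$ preserves $\cH_{\mathbb{R}}$. It is contractive on $\cH$ if and only if $\kappa(\alpha_1+\alpha_2)\leq2\sqrt{\alpha_1\alpha_2}$. In that case second quantization, in the form of \cite{HR} and \cite{Was}, gives a Markov semi-group that acts on Wick words by
\[
\Phi_t\big(W(e_{i_1}\otimes\cdots\otimes e_{i_n})\big)=e^{-t(\alpha_{i_1}+\cdots+\alpha_{i_n})}\,W(e_{i_1}\otimes\cdots\otimes e_{i_n}).
\]
Distinct Wick words of this form are orthogonal in $L_2$, so the semi-group is KMS-symmetric. It is modular only for $\alpha_1=\alpha_2$, where it is the radial semi-group used in \cite{Cas}. Theorem \ref{Thm=A} and Corollary \ref{Cor=JN} apply to the whole family.

\section{The space $\bmo_\cS$ for non-modular semi-groups}\label{Sect=Counter}

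The $\bmo_\cS$-norm does not see deterministic motion. We construct a KMS-symmetric semi-group in which a particle is created, travels at constant speed along a half-line and is absorbed at the origin. Semi-groups with such an exit and reinsertion mechanism are well known, see \cite{SHW}. Ours is KMS-symmetric because the square root of its stationary density is a Hankel operator.

\subsection{The semi-group}
Let $\cK=L_2(0,\infty)$ and let $(S_t\xi)(s)=\xi(s+t)$. For $0<\delta\leq1$ put
\[
h(s)=\sqrt\delta\int_1^2e^{-\lambda s}d\lambda,\qquad(H\xi)(s)=\int_0^\infty h(s+u)\xi(u)\,du.
\]
Then $H=\sqrt\delta H_0$, where $H_0$ is a Hilbert-Schmidt operator that does not depend on $\delta$. It is positive and injective, since $\langle H_0\xi,\xi\rangle$ is the integral over $[1,2]$ of the squared modulus of the Laplace transform of $\xi$. Note also that $S_tH=HS_t^\ast$. Define
\[
\cM_\delta=\mathbb{C}\oplus B(\cK),\qquad\varphi_\delta(c,V)=Z^{-1}\big(c+\Tr(H^2V)\big),\qquad Z=1+\Tr(H^2).
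\]
This is a normal faithful state.

For $x=(c,V)\in\cM_\delta$ let $\Phi_t(x)=(c_t,V_t)$ be the solution of
\begin{equation}\label{Eqn=Renewal}
V_t=S_t^\ast VS_t+m_t,\qquad\frac d{dt}c_t=\langle V_th,h\rangle-\Vert h\Vert^2c_t,\qquad c_0=c.
\end{equation}
Here $m_t$ is multiplication by the function that equals $c_{t-s}$ for $s<t$ and $0$ for $s\geq t$.

\begin{prop}\label{Prop=KMS}
The maps $\Phi_t$ form a KMS-symmetric Markov semi-group on $(\cM_\delta,\varphi_\delta)$. Its fixed points are the scalars.
\end{prop}
\begin{proof}
Put $a_V(t)=\langle VS_th,S_th\rangle$ and let $\ast$ denote convolution on the half-line. The system \eqref{Eqn=Renewal} reduces to the Volterra equation
\[
\frac d{dt}c_t=-\Vert h\Vert^2c_t+\int_0^th(s)^2c_{t-s}\,ds+a_V(t),
\]
which has a unique solution. Let $k$ be the solution for $c=1$ and $V=0$. Picard iteration of $k=\eta+\eta\ast h^2\ast k$, with $\eta(t)=e^{-\Vert h\Vert^2t}$, shows that $k\geq0$. In general,
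\begin{equation}\label{Eqn=ct}
c_t=c\,k(t)+(k\ast a_V)(t).
\end{equation}
So $\Phi_t$ is normal and completely positive, and $\Phi_t(x)$ is strongly continuous in $t$. Since $S_t^\ast S_t$ is multiplication by $1_{[t,\infty)}$, the constant function $1$ solves \eqref{Eqn=Renewal}. Hence $\Phi_t$ is unital, and in particular $k\leq1$. If $(c_t,V_t)$ solves \eqref{Eqn=Renewal}, then $(c_{t+u},V_{t+u})$ solves it with initial value $(c_u,V_u)$. This gives the semi-group property.

For $y=(d,U)$ consider the bilinear form
\[
\Lambda(x,y)=Z\,\tr(D^{\frac12}xD^{\frac12}y)=cd+\Tr(HVHU).
\]
Comparing kernels shows that $Hm_tH=\int_0^tc_{t-s}\langle\,\cdot\,,S_sh\rangle S_sh\,ds$. With $H_t=S_tH=HS_t^\ast$ and \eqref{Eqn=ct} we get
\[
\begin{split}
\Lambda(\Phi_t(x),y)={}&cd\,k(t)+d\,(k\ast a_V)(t)+c\,(k\ast a_U)(t)\\
&+(k\ast a_V\ast a_U)(t)+\Tr(H_tVH_tU).
\end{split}
\]
This is symmetric in $x$ and $y$, which is KMS-symmetry. Taking $y=1$ shows that $\Phi_t$ preserves $\varphi_\delta$.

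Finally, a fixed point satisfies $V-c=S_t^\ast(V-c)S_t$. The right hand side tends strongly to $0$ as $t\to\infty$, so $V=c$.
\end{proof}

\subsection{Failure of interpolation}

\begin{proof}[Proof of Theorem \ref{Thm=B}]
Let $P$ be multiplication by $1_{[0,1]}$ and let $e=(0,P)\in\cM_\delta$. By \eqref{Eqn=ct}, $\Phi_t(e)=(c_t,V_t)$ with
\[
0\leq c_t\leq\int_0^\infty a_P(s)\,ds\leq\int_0^\infty\Vert S_sh\Vert^2ds=\delta\,\Tr(H_0^2).
\]
The operator $V_t$ is multiplication by the function that equals $c_{t-s}$ for $s<t$, equals $1$ on $[t,t+1]$ and vanishes elsewhere. As $e$ is a projection,
\[
\Vert e\Vert_{\bmo_\cS}^2=\sup_t\Vert\Phi_t(e)-\Phi_t(e)^2\Vert\leq\sup_tc_t\lesssim\delta.
\]
On the other hand, for $1\leq r<\infty$,
\[
\Vert e\Vert_r=(\delta/Z)^{\frac1r}\,\Vert H_0^{\frac1r}PH_0^{\frac1r}\Vert_r\approx\delta^{\frac1r}.
\]
Put $x_\delta=e-\varphi_\delta(e)\in\cM_\delta^\circ$. It has the same $\bmo_\cS$-norm as $e$, and $\varphi_\delta(e)\approx\delta$. So $\Vert x_\delta\Vert_r\lesssim\delta^{1/r}$ for all $r\geq1$, and $\Vert x_\delta\Vert_r\approx\delta^{1/r}$ for $r>1$ and small $\delta$.

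Now let $\delta_n=2^{-n^2}$. Let $\cS$ be the direct sum of these semi-groups on $\cM=\bigoplus_{n\geq1}\cM_{\delta_n}$, with the state $\varphi=\sum_n2^{-n}\varphi_{\delta_n}$. It is KMS-symmetric. Let $x_n\in\cM^\circ$ be $x_{\delta_n}$ placed in the $n$-th summand. For large $n$,
\[
\Vert x_n\Vert_{\bmo_\cS}\lesssim\delta_n^{\frac12},\qquad\Vert x_n\Vert_p^{\frac1q}\lesssim(2^{-n}\delta_n)^{\frac1{pq}}\approx\Vert x_n\Vert_{pq}.
\]
So \eqref{Eqn=False} would imply $1\lesssim C\delta_n^{(1-1/q)/2}$, which is false. For $r>2$ we also get
\[
\Vert x_n\Vert_r/\Vert x_n\Vert_{\bmo_\cS}\gtrsim2^{-\frac nr}\delta_n^{\frac1r-\frac12}\to\infty.\qedhere
\]
\end{proof}

\begin{rmk}
The semi-group of Proposition \ref{Prop=KMS} is not modular. Indeed, $(1,0)$ is fixed by $\sigma$, but $\Phi_t(1,0)=(k(t),m_t)$ is not. The reason is that $m_t$ is non-zero and vanishes on $[t,\infty)$, so it cannot commute with $H$, whose kernel is strictly positive. There is no conflict with Theorem \ref{Thm=A}, because $\Vert e\Vert_{\BMO_\cS}\geq\Vert\Phi_1(e)-\Phi_2(e)\Vert$ is close to $1$ for small $\delta$. The $\BMO_\cS$-norm thus records the motion that the $\bmo_\cS$-norm misses.
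\end{rmk}

\end{document}
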